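# Sparse Set Reconciliation with $O(1)$ Additive Redundancy

Claude

*Autonomous unpublished manuscript*

## Abstract

In one-way set reconciliation, Alice holds $A\subseteq[n]$, Bob holds $B$ with $|A\triangle B|\le d$, and one message from Alice must let Bob recover $A$. About $L(n,d):=\log\sum_{i\le d}\binom ni$ bits are necessary. A random linear hash of $L(n,d)+\log(1/\varepsilon)+O(1)$ bits fails with probability at most $\varepsilon$, but no efficient decoder for it is known. The best previous efficient scheme, due to Liu, Xu, Yang and Zhou, has an additional $O(d)$ term.

We remove this term for sets that are sparse in their universe. If $|A|\le N$, $d\le N$ and $n\ge CNd^4/\varepsilon$, our public-coin protocol sends
$$\lceil L(n,d)+\log(1/\varepsilon)\rceil+1$$
bits and runs in time $\operatorname{poly}(N,\log n,1/\varepsilon)$. For constant $\varepsilon$, this is optimal up to an additive constant. We also give a deterministic protocol, correct on every input, that reduces the leading redundancy term of algebraic sketches from $d\log d$ to $d\log\log N$.

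The message is a nonlinear function of $A$. A polynomial filter gives Bob a list of candidates for his missing elements. A procedure called HalveSketch repeatedly halves this list, and Bob decodes each step by Gaussian elimination. The freedom that Alice has left in these steps carries the rest of the message.

## 1 Introduction

Alice and Bob hold subsets $A,B$ of a universe of size $n$ that differ in at most $d$ elements. In *one-way set reconciliation*, Alice sends a single message, from which Bob must recover $A$ and hence $A\triangle B$. The problem arises in synchronizing replicas [MTZ03, EGUV11] and relaying blockchain transactions [OLB+19, YGA24]. The elements are typically long identifiers such as cryptographic hashes, so the sets fill a tiny fraction of the universe.

Already for $B=\varnothing$ there are $2^{L(n,d)}$ possibilities for $A$, where
$$L(n,d):=\log\sum_{i=0}^d\binom ni .$$
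A protocol with failure probability $\varepsilon$ must therefore send at least $L(n,d)+\log(1-\varepsilon)$ bits. We call the excess over $L(n,d)$ the *redundancy*. Three kinds of schemes are known.

**1)** Algebraic schemes [MTZ03, DORS08] send about $d\log n$ bits. Their redundancy is about $\log d!$, the cost of ordering the $d$ differences.

**2)** Hashing schemes can save most of this cost. Stuffed IBLTs [KPW26] come within any constant factor $1+\delta$ of $L(n,d)$. Liu, Xu, Yang and Zhou [LXYZ26] reduce the redundancy to $O(d)+\log(1/\varepsilon)\log^{O(1)}n$.

**3)** A random linear hash has redundancy $\log(1/\varepsilon)+O(1)$. Inverting it is the syndrome decoding problem, whose presumed hardness is used in cryptography [Ste94].

The remaining gap leads to the following question:

> *Does polynomial-time decoding have to cost any communication at all?*

### 1.1 Our Results

For sparse sets, we show that it costs at most a constant number of bits over the random hash bound. As in [LXYZ26], the parties share public randomness that is independent of their inputs.

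**Theorem 1.1 (Main result: Theorem 6.3).** *There is an absolute constant $C$ with the following property. Let $2\le d\le N$, $0<\varepsilon\le1/2$ and $n\ge CNd^4/\varepsilon$. There is a public-coin one-way protocol with message length*
$$\lceil L(n,d)+\log(1/\varepsilon)\rceil+1$$
*such that, for all $A,B\subseteq[n]$ with $|A|\le N$ and $|A\triangle B|\le d$, Bob outputs $A$ with probability at least $1-\varepsilon$. The encoding time, decoding time and amount of public randomness are $\operatorname{poly}(N,\log n,1/\varepsilon)$.*

Since $d\le N$, the lower bound above applies to this class of inputs. This gives the following consequence.

**Corollary 1.2 ($O(1)$ additive redundancy).** *For $\varepsilon=1/4$ and $n\ge4CNd^4$, a polynomial-time protocol sends $\lceil L(n,d)\rceil+3$ bits. Every protocol with this failure probability, whatever its running time, sends at least $\lceil L(n,d)\rceil-1$ bits.*

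Liu et al. point out that their guarantee is not a worst-case one. The first stage of our construction also gives a worst-case result.

**Theorem 1.3 (Deterministic protocol).** *For $2\le d\le N$ and $n\ge CN^6$, there is a deterministic one-way protocol with message length*
$$L(n,d)+d\log\log N+O(d+\log N+\log\log n)$$
*that is correct whenever $|A|\le N$ and $|A\triangle B|\le d$. It runs in time $\operatorname{poly}(N,\log n)$.*

Table 1 compares the bounds.

| Scheme | Length (bits) | Deterministic | Linear | Polynomial time |
|---|---|---|---|---|
| Pinsketch [DORS08] | $d\lceil\log(n+1)\rceil$ | yes | yes | yes |
| Stuffed IBLTs [KPW26] | $(1+\delta)L+O(d)$ | no | yes | yes |
| Liu et al. [LXYZ26] | $L+O(d)$ | no | yes | yes |
| Random linear hash | $L+O(1)$ | no | yes | not known |
| **Theorem 1.3** | $L+O(d\log\log d)$ | yes | no | yes |
| **Theorem 1.1** | $L+O(1)$ | no | no | yes |

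*Table 1: Lengths for $n=\operatorname{poly}(d)$ and constant $\varepsilon$, with $L=L(n,d)$. The last two rows need the sparsity conditions of their theorems.*

Our improvement is in communication. The sketch of [LXYZ26] is linear, supports fast updates and handles sets of any density, and our protocol has none of these features. The polynomial in Theorem 1.1 also has a large degree, which we have not optimized. Constant redundancy for linear sketches, or for dense sets, remains open.

### 1.2 Technical Overview

We (1) reduce to a problem about nested sets, (2) solve it by halving steps whose costs telescope, and (3) reuse the slack that makes these steps efficient.

#### 1.2.1 A polynomial filter makes the sets nested

Split each element into a short *key* and a *payload*, and hash each key $u$ to a point $(h(u),g(u))\in\mathbb F_q^2$. Alice interpolates a polynomial $P$ through her points and sends its top $d$ coefficients. Bob recovers $P$ by Reed–Solomon decoding. His missing points are erasures, and his extra points are errors.

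The test $P(h(u))=g(u)$ accepts the interpolated keys, and accepts a key outside Alice's set with probability $1/q$. It therefore exposes $B\setminus A$. It also leaves Bob a list $T$ of candidates for the missing keys. This list consists of at most $d$ true keys and a set $S$ of false positives. Alice does not know $T$, but she can compute $S$. It remains to send $S$ to someone who knows a slightly larger set.

#### 1.2.2 Halving the candidates

Suppose $|T|=d2^i$ and $|S|=d(2^i-1)$. Alice marks each element of $S$ with probability
$$\rho_i=\frac{2^{i-1}}{2^i-1},$$
slightly more than $1/2$. She then marks about half of $T$, so the indicator vector $s$ of the marks has about $|T|$ bits of entropy from Bob's viewpoint. He can therefore afford to determine it from $|T|$ linear equations, and then discard the marked candidates.

Alice does not transmit most of these equations. She chooses $s$ to satisfy them, with public right-hand sides. If all the freedom in her choice could be used in this way, the step would cost
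$$d+|S|-\log\frac1{\Pr[s]}$$
bits. These costs telescope to the counting bound, for every outcome of the marking.

Bob solves one linear system over all of $T$. Its size depends on the total number of missing keys, and not on how they are spread over the universe. No separate allowance is needed for the number of differences in each bucket.

#### 1.2.3 Reusing the slack

Sampling a biased solution of a large random linear system is not known to be efficient. We therefore impose the public equations on small blocks of $S$, and impose slightly too few on each block. This leaves $O(d)$ bits of freedom unused in each step.

Alice spends this freedom on a separate string, the *cargo*, which selects her marks through arithmetic coding. Once Bob knows $S$, he can replay her sampler and read the cargo. We take the cargo to be an erasure syndrome of the payloads. Alice can compute it before she starts, and Bob needs it only after he has learned the keys.

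The redundancy is now $O(\log(N/\varepsilon))$. Bob can search through that many bits in polynomial time, so hashing the message once more gives Theorem 1.1.

### 1.3 Related Work

**Algebraic and hashing sketches.** Characteristic polynomials [MTZ03] and Pinsketch [DORS08] are deterministic. IBLTs [GM11] and their refinements [XZX+26, KPW26] emphasize speed. The closest work is [LXYZ26], which posed the question of additive redundancy. Its construction decodes columns of row syndromes in sequence, and we do not use it here.

**Polynomial filters.** Recovering a polynomial from a nearby set of points is the idea of the fuzzy vault of Juels and Sudan [JS06]. Sending only leading coefficients appears in [DORS08]. Turning an interpolated hash function into a membership filter is standard [DP08]. Restricting a finite geometry to a small point set is also used to construct covering designs [GPKS96].

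**Using the encoder's freedom.** Choosing a vector to satisfy public linear equations, under constraints known only to the encoder, goes back to coding for defective memories [KT74]. The cargo is an instance of bits-back coding [HvC93, FH97], implemented by the interval algorithm [HH97]. Severo et al. [STK+22] use bits-back coding to remove the ordering cost of a multiset known to the encoder. In our problem, the encoder does not know which $d$ elements must be communicated.

### 1.4 Paper Organization

Section 2 fixes notation and states the tools we cite. Section 3 gives the construction, and Section 4 analyzes its sampling procedures. Section 5 analyzes HalveSketch. Section 6 proves Theorem 1.1, and Section 7 proves Theorem 1.3.

## 2 Preliminaries

### 2.1 Notations and conventions

Logarithms are binary, except for $\ln$. We write $[n]=\{0,\dots,n-1\}$. A vector in $\mathbb F_2^X$ is extended by zeros outside $X$. All public random objects are uniform and mutually independent. Constants in asymptotic notation are absolute.

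For $i\ge1$, put
$$\rho_i=\frac{2^{i-1}}{2^i-1},\qquad \phi_i=\log\frac{2^i}{2^i-1}.$$
Let $\pi_i$ be the product distribution in which each coordinate equals $1$ with probability $\rho_i$. We have $\phi_1=1$ and, for $i\ge2$,
$$\log\rho_i=\phi_i-1,\qquad \log(1-\rho_i)=\phi_i-\phi_{i-1}-1. \tag{1}$$

### 2.2 Tools from prior work

We use three standard facts.

- **Reed–Solomon decoding [WB86].** Suppose $v$ points have distinct abscissae, and all but $e$ of them lie on a polynomial of degree less than $a$. If $v-2e\ge a$, the polynomial can be found in polynomial time.
- **Primes in short intervals [Ing37].** For every sufficiently large real $x$, there is a prime in $[x,x+x^{3/4}]$.
- **Chernoff bound.** If $X$ is binomial, $\mathbb EX\le\bar\mu$ and $t>0$, then each of the events $X\ge\mathbb EX+t$ and $X\le\mathbb EX-t$ has probability at most
$$\exp\!\left(-\frac{t^2}{2(\bar\mu+t)}\right). \tag{2}$$

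The next lemma is a form of the argument in [JS06, DORS08].

**Lemma 2.1 (Polynomial transfer).** *Let $G\subseteq\mathbb F^2$ consist of $a$ points on the graph of a polynomial $P$. Let $G'\subseteq\mathbb F^2$ satisfy $|G\triangle G'|\le d$. Then $P$ can be computed in polynomial time from $G'$, $a$, and the coefficients of $P$ of degree at least $a-d$.*

*Proof.* If $a\le d$, all coefficients are given. Otherwise, subtracting the known terms leaves an unknown polynomial of degree less than $a-d$.

Call a point of $G'$ good if it lies in $G$, and bad otherwise. The good points outnumber the bad ones by $a-|G\triangle G'|\ge a-d$. Delete every point that shares its abscissa with another point of $G'$. Each affected abscissa loses at most one good point and at least one bad point, so the margin does not decrease. Reed–Solomon decoding now applies. ∎

## 3 Construction

### 3.1 General framework

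**Parameters.** Assume the hypotheses of Theorem 1.1, and put
$$\Lambda=\lceil\log(N/\varepsilon)\rceil+8,\qquad \zeta=2^{-\Lambda},\qquad \kappa=600\Lambda,\qquad \Delta_i=24\cdot2^i\Lambda .$$
Let $k$ be the least positive integer with $\Delta_{k+1}>d$. Then
$$2^k\le d<48\cdot2^k\Lambda,\qquad \Delta_i\le d\ \text{ for }2\le i\le k. \tag{3}$$

For a sufficiently large constant $C_1$, set
$$q_0=\lceil C_1Nd/\varepsilon\rceil,\qquad w=\left\lfloor\log\frac n{q_0d2^k}\right\rfloor,\qquad m=\lceil n/2^w\rceil,\qquad \ell=dw+\Lambda.$$
Then $q_0\le m/(d2^k)\le2q_0$. Let $q$ be the least prime that is at least $m/(d2^k)$. Since $q_0\ge C_1d^2$, the result on primes in short intervals gives
$$q=(1+\eta)\frac m{d2^k},\qquad 0\le\eta\le d^{-1/2}. \tag{4}$$
Taking $C\ge2^{21}C_1$ ensures $w\ge k+20$, and hence
$$\ell\ge d(k+20). \tag{5}$$

In Sections 3–6, *polynomial* means $\operatorname{poly}(N,\log n,1/\varepsilon)$. In particular, $m$, $q$, $\ell$ and $2^{O(\Lambda)}$ are polynomial.

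**The nested problem.** The top level makes one call to a protocol for the following problem.

**Problem 3.1 (Nested recovery with cargo).** Alice holds $S\subseteq[m]$ and $J\in\{0,1\}^\ell$. If $k\ge2$, it is promised that $|S|\le2d2^k$. Bob holds $|S|$ and a set $T$ with $S\subseteq T\subseteq[m]$ and $|T\setminus S|\le d$. He must output a short list containing $(S,J)$.

### 3.2 The top-level construction

**Keys and payloads.** Write $a\in[n]$ as $a=u2^w+p(a)$, where $u\in[m]$ and the payload $p(a)$ is a $w$-bit string. Choose public $\sigma_1,\dots,\sigma_w\in\mathbb Z_m$, and define the key
$$c(a)=\Big(u+\sum_{j=1}^wp(a)_j\,\sigma_j\Big)\bmod m .$$
The key and payload determine $a$. Two distinct elements have equal keys with probability at most $1/m$. Put $\mathcal A=c(A)$ and $\mathcal B=c(B)$.

Choose public functions $h,g:[m]\to\mathbb F_q$. Let $\mathcal A^*$ consist of the keys in $\mathcal A$ whose $h$-value is unique within $\mathcal A$. Define $\mathcal B^*$ from $\mathcal B$ in the same way. Finally, choose public matrices $M_u\in\mathbb F_2^{\ell\times w}$ for $u\in[m]$.

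**Encoding.** Alice finds the polynomial $P$ of degree less than $|\mathcal A^*|$ with $P(h(u))=g(u)$ for all $u\in\mathcal A^*$. She computes
$$Z=\{u\in[m]:P(h(u))=g(u)\},\qquad S=Z\setminus\mathcal A,\qquad J=\sum_{a\in A}M_{c(a)}\,p(a).$$
She sends:

1. the number $|\mathcal A^*|$, in $\lceil\log(N+1)\rceil$ bits;
2. the coefficients of $P$ of degree at least $|\mathcal A^*|-d$, jointly in $\lceil d\log q\rceil$ bits;
3. the HalveSketch of $(S,J)$.

**Decoding.** Bob proceeds as follows.

1. Recover $P$ from the points $(h(u),g(u))$, $u\in\mathcal B^*$, by Lemma 2.1. Compute $Z$.
2. Remove from $B$ the elements whose keys lie in $\mathcal B^*\setminus Z$. Call the result $I$.
3. Put $T=Z\setminus\mathcal B$. Decode HalveSketch, using $|T|-|\mathcal A^*|+|\mathcal B^*\cap Z|$ as the value of $|S|$.
4. For each listed pair $(S,J)$, solve
$$\sum_{u\in T\setminus S}M_u\,p_u=J+\sum_{a\in I}M_{c(a)}\,p(a) \tag{6}$$
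for the payloads $p_u$. If the solution is unique, list the set formed by $I$ and the elements with keys $u\in T\setminus S$ and payloads $p_u$.

Section 6.2 shortens this message and replaces the list by a single answer.

### 3.3 The HalveSketch construction

There are $k$ levels, processed in the order $k,k-1,\dots,1$. Level $i\ge2$ has $\beta_i=\lfloor d/\Delta_i\rfloor\ge1$ blocks, specified by a public function $\chi_i:[m]\to[\beta_i]$. Each block $j$ has a public matrix $H_{i,j}\in\mathbb F_2^{m\times m}$ and a public vector $z_{i,j}\in\mathbb F_2^m$. Every level, including level 1, also has a public matrix $\Gamma_i\in\mathbb F_2^{(m+d)\times m}$.

We first describe the marking as a randomized procedure. The cargo will then supply its random choices.

**Algorithm 1 (Sampling one block).** The input is a set $X\subseteq\chi_i^{-1}(j)$ and an integer $r$ with $0\le r\le t:=\max\{0,|X|-\kappa\}$.

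1. Let $K$ be the first $t$ rows of $H_{i,j}$, restricted to the columns in $X$. Abort if $\operatorname{rank}K<t$.
2. Form $y\in\mathbb F_2^t$ from the first $r$ bits of $z_{i,j}$, followed by $t-r$ uniformly chosen bits.
3. Enumerate $F=\{s\in\mathbb F_2^X:Ks=y\}$, which has at most $2^\kappa$ elements. Put $W=2^t\pi_i(F)$, and abort if $W<1-\zeta$.
4. Output $s\in F$ with probability $\pi_i(s)/\pi_i(F)$.

**Algorithm 2 (Marking).** Put $S_k=S$. For $i=k,\dots,2$:

1. Put $b_i=|S_i|/\beta_i$ and $r_i=\max\{0,\lfloor b_i\rfloor-\Delta_i-\kappa\}$.
2. Abort if some block $S_i\cap\chi_i^{-1}(j)$ has size outside $[b_i-\Delta_i,\,b_i+\Delta_i]$.
3. Run Algorithm 1 on each block with $r=r_i$. Step 2 ensures $r\le t$. Combine the outputs into $s^{(i)}\in\mathbb F_2^{S_i}$.
4. Put $S_{i-1}=S_i\setminus\operatorname{supp}s^{(i)}$. Abort if $|S_{i-1}|>4d2^{i-1}$.

Finally, let $s^{(1)}$ be the indicator vector of $S_1$, and put $\beta_1=r_1=0$.

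In block $j$, the vector $s^{(i)}$ satisfies the first $r_i$ equations given by $H_{i,j}$ and $z_{i,j}$. We call these the *local equations*. The *slack* at level $i$ is
$$g_i:=|S_i|-\beta_ir_i\ge0 .$$

**Loading the cargo.** Fix $S$ and the public objects above. The choices in steps 2 and 4 of Algorithm 1, over a whole run of Algorithm 2, form a finite tree with rational branch probabilities. Some leaves are aborts. Write $\mu(\omega)$ for the probability of a leaf $\omega$. Order the branches lexicographically and subdivide $[0,1)$ accordingly, so that $\omega$ receives an interval $[\alpha_\omega,\alpha_\omega+\mu(\omega))$.

Let $U\in[0,1)$ be a public random multiple of $2^{-D}$, where $D=\ell+2km+\Lambda$. Alice reads $J$ as an integer, computes
$$\theta=(U+2^{-\ell}J)\bmod1,$$
and follows the leaf $\omega$ whose interval contains $\theta$.

**Encoding.** If $\omega$ is not an abort, Alice sends:

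1. for $i=k,\dots,1$, the first $d+g_i$ bits of $\Gamma_is^{(i)}$, which give the *global equations*;
2. the offset $o=\lfloor2^\ell(\theta-\alpha_\omega)\rfloor$, in $\max\{0,\lceil\ell+\log\mu(\omega)\rceil\}$ bits.

**Decoding.** Bob tries every *advice string* of length $k+\Lambda$. For each one, he puts $T_k=T$ and does the following for $i=k,\dots,1$.

1. Compute $r_i$ and $g_i$ from $|S_i|$, and read the next $d+g_i$ message bits.
2. Solve the local and global equations for a vector in $\mathbb F_2^{T_i}$. If the solution space has dimension $\nu_i$, use the next $\nu_i$ advice bits to select $s^{(i)}$ from it.
3. Put $T_{i-1}=T_i\setminus\operatorname{supp}s^{(i)}$ and $|S_{i-1}|=|S_i|-|\operatorname{supp}s^{(i)}|$.

He then sets $S=\bigcup_i\operatorname{supp}s^{(i)}$, recovers $J$ by Lemma 4.2 below, and lists $(S,J)$. A run is discarded if it meets an inconsistency or runs out of advice or message bits. Unread bits at the end of the message are ignored.

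## 4 Sampling tools

### 4.1 Sampling under linear constraints

**Lemma 4.1 (One block).** *Let $i\ge2$ and $|X|\le216\cdot4^i\Lambda$. Algorithm 1 has the following properties.*

1. *Over $H_{i,j}$, $z_{i,j}$ and its own choices, it aborts with probability at most $\zeta$.*
2. *For fixed $H_{i,j}$ and $z_{i,j}$, it outputs any given $s$ with probability at most $2^r\pi_i(s)/(1-\zeta)$.*
3. *Averaged over $H_{i,j}$ and $z_{i,j}$, this probability is at most $\pi_i(s)/(1-\zeta)$.*

*Proof.* If $t=0$, then $W=1$ and the algorithm samples exactly from $\pi_i$. Assume $t=|X|-\kappa>0$.

The rank test fails with probability at most $2^{t-|X|}=2^{-\kappa}$. For uniform $(K,y)$, the events $Ks=y$ are pairwise independent over $s$, and each has probability $2^{-t}$. Thus $\mathbb EW=1$ and
$$\operatorname{Var}W\le2^t\sum_s\pi_i(s)^2=2^{-\kappa}\big(1+(2\rho_i-1)^2\big)^{|X|}.$$
Since $(2\rho_i-1)^2=(2^i-1)^{-2}\le\frac{16}9\,4^{-i}$, the variance is at most $2^{-\kappa}e^{384\Lambda}\le2^{-45\Lambda}$. By Chebyshev's inequality, the abort probability is at most $2^{-\kappa}+2^{-43\Lambda}\le\zeta$.

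An output $s$ determines $y=Ks$. When $s$ is a possible output, its probability is
$$2^{-(t-r)}\frac{\pi_i(s)}{\pi_i(F)}=\frac{2^r\pi_i(s)}W,$$
which proves the second claim. For $s$ to be possible, the first $r$ bits of $z_{i,j}$ must agree with $Ks$. This has probability $2^{-r}$, which proves the third claim. ∎

### 4.2 Carrying the cargo

**Lemma 4.2 (Cargo).** *Fix $S$, $J$ and all public randomness except $U$.*

1. *The distribution of Alice's leaf is within total variation distance $\zeta$ of $\mu$.*
2. *If she does not abort, $J$ is determined by $U$, the offset $o$ and the vectors $s^{(k)},\dots,s^{(1)}$.*

*Finding the leaf and recovering $J$ both take polynomial time.*

*Proof.* The point $\theta$ is a uniform multiple of $2^{-D}$ in $[0,1)$. It therefore lands in the interval of $\omega$ with probability within $2^{-D}$ of $\mu(\omega)$. The choices at one level take at most $2m$ bits to describe, so there are at most $2^{2km}$ leaves. This proves the first claim.

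The vectors $s^{(i)}$ determine every $S_i$ and every choice made in Algorithm 1. They therefore determine $\omega$, $\alpha_\omega$, $\mu(\omega)$ and the length of the offset field. The offset confines $\theta$ to a half-open interval of length $2^{-\ell}$. Exactly one point of that interval is congruent to $U$ modulo $2^{-\ell}$. This determines $\theta$, and hence $J$.

Both computations follow one path of the tree. At each node, the branches are either equally likely or number at most $2^\kappa$. The path has polynomial length, and its branch probabilities have polynomial bit length. Exact rational arithmetic thus takes polynomial time. ∎

## 5 Performance of HalveSketch

### 5.1 Performance guarantee and proof overview

**Theorem 5.1 (Performance of HalveSketch).** *Fix an instance of Problem 3.1. With probability at least $1-3d\zeta$, Alice does not abort, her message has length at most*
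$$\ell+dk+\phi_k|S|+2, \tag{7}$$
*and Bob's list contains $(S,J)$. On all inputs, the list has at most $2^{k+\Lambda}$ entries and both algorithms take polynomial time.*

When $|S|+d=d2^k$, Stirling's formula gives $dk+\phi_k|S|=\log\binom{|S|+d}d+O(\log d)$. So (7) is essentially the cargo length plus the counting bound for $S$.

We bound the abort probability, the length and the required advice in turn. We will use the following bounds on the total number $\beta$ of blocks:
$$\beta:=\sum_{i=2}^k\beta_i\le\frac d{48},\qquad (1-\zeta)^{-\beta}\le2. \tag{8}$$

### 5.2 Aborts

**Lemma 5.2.** *Alice aborts with probability at most $2d\zeta$.*

*Proof.* There are no aborts when $k=1$. Assume $k\ge2$, so that $d\ge\Lambda$ by (3). By Lemma 4.2, we may analyze Algorithm 2 with truly random choices, at a cost of $\zeta$. In that experiment, $S_i$ is independent of the public objects of level $i$.

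*Aborts within a level.* On reaching level $i$ we have $|S_i|\le4d2^i$. Since $\beta_i\ge d/(2\Delta_i)$, each block size is binomial with mean $b_i\le8\cdot2^i\Delta_i$. By (2), a block fails the size test with probability at most
$$2\exp\!\left(-\frac{\Delta_i}{2(8\cdot2^i+1)}\right)\le2e^{-\Lambda}\le2\zeta .$$
A block that passes has size at most $9\cdot2^i\Delta_i=216\cdot4^i\Lambda$, so Lemma 4.1 applies. These aborts have total probability at most $3\beta\zeta$.

*Aborts between levels.* Compare Algorithm 2 with the ideal process that draws each $s^{(i)}$ from $\pi_i$ on $S_i$. Multiply the third bound of Lemma 4.1 over the blocks. By (8), any initial sequence $S_k,\dots,S_i$ is at most twice as likely in Algorithm 2 as in the ideal process.

In the ideal process, each element of $S$ survives to $S_i$ independently, with probability
$$\prod_{j=i+1}^k(1-\rho_j)=\frac{2^i-1}{2^k-1}\le2^{i-k}.$$
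Thus $\mathbb E|S_i|\le2d2^i$, and (2) gives $\Pr[|S_i|>4d2^i]\le e^{-d}\le\zeta$. These aborts have total probability at most $2k\zeta$.

Finally, $(1+3\beta+2k)\zeta\le2d\zeta$, because $2k\le2^k\le d$. ∎

### 5.3 The costs telescope

**Lemma 5.3.** *If Alice does not abort, her message length is at most (7).*

*Proof.* Put $G=\sum_{i=1}^kg_i$. The message length is
$$dk+G+\max\{0,\lceil\ell+\log\mu(\omega)\rceil\}\le dk+1+\max\{G,\ \ell+G+\log\mu(\omega)\}. \tag{9}$$
If $k=1$, then $G=|S|=\phi_1|S|$ and $\mu(\omega)=1$, so the claim follows. Assume $k\ge2$.

For $i\ge2$, the definition of $r_i$ gives
$$g_i\le\beta_i(\Delta_i+\kappa+1)\le d\,(1+26\cdot2^{-i}).$$
Also $g_1=|S_1|\le8d$. Hence $G\le d(k+20)\le\ell$ by (5). This bounds the first entry of the maximum in (9).

For the second entry, the second bound of Lemma 4.1 and (8) give
$$\log\mu(\omega)\le1+\sum_{i=2}^k\big(\beta_ir_i+\log\pi_i(s^{(i)})\big).$$
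On $S_i$, the vector $s^{(i)}$ has $|S_{i-1}|$ zeros and $|S_i|-|S_{i-1}|$ ones. By (1),
$$|S_i|+\log\pi_i(s^{(i)})=\phi_i|S_i|-\phi_{i-1}|S_{i-1}|.$$
Using $g_i+\beta_ir_i=|S_i|$ and $\phi_1=1$, we obtain
$$G+\log\mu(\omega)\le1+|S_1|+\sum_{i=2}^k\big(\phi_i|S_i|-\phi_{i-1}|S_{i-1}|\big)=1+\phi_k|S|.$$
Substituting both bounds into (9) proves the lemma. ∎

### 5.4 Recovery

*Proof of Theorem 5.1.* Alice's leaf does not depend on the matrices $\Gamma_i$. Fix all other randomness, and suppose that she does not abort. Consider the run in which Bob selects the true vector at every level. In this run,
$$T_i=S_i\cup(T\setminus S),\qquad |T_i|\le|S_i|+d,$$
and $s^{(i)}$ is a solution of his system.

The local equations are linearly independent on $S_i$, because the blocks are disjoint and each passed the rank test. They remain independent on $T_i$. Their homogeneous solution space therefore has dimension
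$$|T_i|-\beta_ir_i\le d+g_i .$$
Each nonzero vector of this space satisfies the homogeneous global equations with probability $2^{-(d+g_i)}$. Thus $\mathbb E\,2^{\nu_i}\le2$.

The matrices $\Gamma_i$ are independent, so $\mathbb E\,2^{\sum_i\nu_i}\le2^k$. By Markov's inequality, $\sum_i\nu_i\le k+\Lambda$ except with probability $\zeta$. When this bound holds, some advice string selects all the true vectors. Bob then obtains $S$, and obtains $J$ by Lemma 4.2.

Lemmas 5.2 and 5.3 give the claimed probability and length. There are $2^{k+\Lambda}$ advice strings, and $k\le\Lambda$. Each run uses Gaussian elimination and one replay of Alice's choices, so decoding takes polynomial time. ∎

## 6 Top-level analysis and the main theorem

### 6.1 Recovery with logarithmic redundancy

Fix $A,B$ with $|A|\le N$ and $|A\triangle B|\le d$. Then $|A\cup B|\le2N$. Consider the following events.

- **(E1)** No element of $A\triangle B$ shares its key with another element of $A\cup B$.
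- **(E2)** No key in $\mathcal A\triangle\mathcal B$ shares its $h$-value with another key in $\mathcal A\cup\mathcal B$.
- **(E3)** No key in $\mathcal B\setminus\mathcal A$ belongs to $Z$.
- **(E4)** $|S|\le m/q+12\Lambda2^k$.
- **(E5)** The columns of the matrices $M_u$, $u\in\mathcal A\setminus\mathcal B$, are jointly linearly independent.

**Lemma 6.1 (Recovery).** *With probability at least $1-\varepsilon/4$, the events (E1)–(E5) and the conclusion of Theorem 5.1 all hold. In that case Bob's list contains $A$.*

*Proof.* The events (E1), (E2) and (E5) fail with probability at most $2dN/m$, $2dN/q$ and $2^{dw-\ell}=\zeta$, respectively.

Condition on $c$, $h$ and the values of $g$ on $\mathcal A$. This fixes $P$. Each key outside $\mathcal A$ then belongs to $Z$ independently with probability $1/q$. So (E3) fails with probability at most $d/q$, and $|S|$ is binomial with mean at most $m/q\le d2^k$. By (3), $d+12\Lambda\le54\Lambda2^k$. Hence (2) bounds the failure probability of (E4) by
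$$\exp\!\left(-\frac{144\Lambda^24^k}{108\Lambda4^k}\right)\le\zeta .$$

Assume (E1)–(E5). By (E1), the map $c$ is a bijection from $A\setminus B$ to $\mathcal A\setminus\mathcal B$, and from $B\setminus A$ to $\mathcal B\setminus\mathcal A$. By (E2), a common key belongs to $\mathcal A^*$ exactly when it belongs to $\mathcal B^*$, and
$$\mathcal A^*\setminus\mathcal B^*=\mathcal A\setminus\mathcal B,\qquad \mathcal B^*\setminus\mathcal A^*=\mathcal B\setminus\mathcal A.$$
The two point sets thus differ in at most $d$ points, and Bob recovers $P$ by Lemma 2.1.

Since $\mathcal A^*\subseteq Z$, event (E3) gives
$$I=A\cap B,\qquad T=S\sqcup(\mathcal A\setminus\mathcal B),\qquad |\mathcal A\setminus\mathcal B|=|\mathcal A^*|-|\mathcal B^*\cap Z|.$$
In particular, Bob computes $|S|$ correctly. If $k\ge2$, then $12\Lambda\le d$, so (E4) gives $|S|\le2d2^k$. We therefore have a valid instance of Problem 3.1, independent of the randomness of HalveSketch. For the true pair $(S,J)$, the true payloads solve (6), and they are the only solution by (E5).

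The total failure probability is at most $5\varepsilon/C_1+(3d+2)\zeta\le\varepsilon/4$. ∎

**Lemma 6.2 (Length).** *Under the events of Lemma 6.1, the message has $L(n,d)+O(\Lambda)$ bits.*

*Proof.* By (7), the length is at most
$$d(\log q+w+k)+\phi_k|S|+O(\Lambda).$$
By (4) and $m2^w\le n+2^w\le n(1+1/d)$,
$$d(\log q+w+k)\le d\log\frac nd+d\log(1+\eta)+O(1).$$
Next, $\phi_k\le(\log e)/(2^k-1)$, and $d/(2^k-1)\le96\Lambda$ by (3). Together with (E4), this gives
$$\phi_k|S|\le(\log e)\Big(1+\frac1{2^k-1}\Big)\Big(\frac d{1+\eta}+12\Lambda\Big)\le\frac{d\log e}{1+\eta}+O(\Lambda).$$
The first-order terms in $\eta$ cancel:
$$\ln(1+\eta)+\frac1{1+\eta}\le1+\eta^2\le1+\frac1d .$$
The length is therefore at most $d\log(en/d)+O(\Lambda)$. Since $n\ge d^2$, Stirling's formula gives
$$L(n,d)\ge d\log(n-d)-\log d!\ge d\log(en/d)-O(\log d),$$
and $\log d\le\Lambda$. ∎

### 6.2 The main theorem

**Theorem 6.3 (Main guarantee).** *Under the hypotheses of Theorem 1.1, there is a polynomial-time public-coin protocol with failure probability at most $\varepsilon$ and message length*
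$$L^*=\lceil L(n,d)+\log(1/\varepsilon)\rceil+1 .$$

*Proof.* Let $L_0=\lceil L(n,d)\rceil+C_2\Lambda$, where the integer constant $C_2\ge2$ is large enough for Lemma 6.2. Let $E(A)$ be the message of Section 3.2, padded with zeros to length $L_0$. If Alice aborts or that message is too long, let $E(A)$ be the zero string. Given the public randomness, $E$ is a deterministic polynomial-time function on sets of size at most $N$.

*Encoding.* Represent such sets injectively by strings of $O(N\log n)$ bits. Multiply the string for $A$ by a public random binary matrix to obtain a tag $\tau(A)$ of $k+2\Lambda$ bits. Put
$$Y(A)=(E(A),\tau(A))\in\mathbb F_2^{L_1},\qquad L_1=L_0+k+2\Lambda\ge L^*.$$
Choose a public random surjective linear map $R:\mathbb F_2^{L_1}\to\mathbb F_2^{L^*}$. Alice sends $RY(A)$.

*Decoding.* Bob enumerates all $2^{L_1-L^*}=2^{O(\Lambda)}$ preimages $y$ of the message. For each one, he runs the decoder of Section 3.2 on its first $L_0$ bits, discarding inconsistent runs. He keeps a listed set $A'\subseteq[n]$ if
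$$|A'|\le N,\qquad |A'\triangle B|\le d,\qquad Y(A')=y .$$
He checks the last condition by running the encoder. He outputs any kept set. All of this takes polynomial time.

*Recovery.* By Lemmas 6.1 and 6.2, $A$ is kept except with probability $\varepsilon/4$. Another set $A'$ can be kept in two ways.

First, we may have $Y(A')=Y(A)$. Then $A'$ appears in the list decoded from $E(A)$ and has the same tag as $A$. That list has at most $2^{k+\Lambda}$ entries and is independent of $\tau$. So this case has probability at most $\zeta\le\varepsilon/4$.

Second, $Y(A')+Y(A)$ may be a nonzero vector in $\ker R$. At most $2^{L(n,d)}$ sets lie within distance $d$ of $B$, and their encodings are independent of $R$. A fixed nonzero vector lies in $\ker R$ with probability at most $2^{-L^*}$. So this case has probability at most $2^{L(n,d)-L^*}\le\varepsilon/2$.

The three failure probabilities sum to at most $\varepsilon$. The public objects used have polynomial total size. ∎

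## 7 A deterministic protocol

Here Alice makes the false positives rare enough to list them explicitly.

*Proof of Theorem 1.3.* Let $Q=\lceil C_3N^2\log n\rceil$ for a sufficiently large constant $C_3$. By the prime number theorem, the product of the primes in $(Q,2Q]$ exceeds $2^Q\ge n^{N^2}$. It therefore exceeds the product of the positive differences between elements of $A$. So Alice can find a prime $q\in(Q,2Q]$ for which reduction modulo $q$ is injective on $A$.

Put $f=\lceil d/\log N\rceil$ and $w=\lceil\log(n/(qf))\rceil$. Write each $a\in[n]$ as
$$a=h(a)+q\big(t(a)+f\,p(a)\big),\qquad h(a)\in[q],\quad t(a)\in[f],\quad p(a)\in[2^w].$$
For large $C$, the condition $n\ge CN^6$ gives $n\ge q^2f$. Hence $2^w\ge q$, and we may also regard $h(a)$ and $p(a)$ as elements of $\mathbb F_{2^w}$.

*Encoding.* Alice interpolates two polynomials of degree less than $|A|$. The first, $P_0\in\mathbb F_q[X]$, passes through the points $(h(a),t(a))$ for $a\in A$. The second, $P_2\in\mathbb F_{2^w}[X]$, passes through the points $(h(a),p(a))$. For $\xi\in\mathbb F_q$, put
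$$P_1=P_0+\xi\prod_{a\in A}(X-h(a)),\qquad Z=\{x\in\mathbb F_q:P_1(x)\in[f]\}.$$
Always $h(A)\subseteq Z$. For $x\notin h(A)$ and uniform $\xi$, the value $P_1(x)$ is uniform. Thus some $\xi$ gives $|Z\setminus h(A)|\le f$, and Alice finds one by trying all $q$ values.

She sends $q$, $|A|$, and the coefficients of $P_1$ and $P_2$ of degree at least $|A|-d$. She also sends the ranks within $Z$ of the elements of $Z\setminus h(A)$.

*Recovery.* Under any map, the images of $A$ and $B$ differ in at most $d$ points. Bob therefore recovers $P_1$ and $P_2$ by Lemma 2.1. He computes $Z$ and removes the listed elements to obtain $h(A)$. Evaluating $P_1$ and $P_2$ on $h(A)$ gives every $t(a)$ and $p(a)$, and hence $A$.

*Length.* The ranks take at most $f\lceil\log2N\rceil=O(d+\log N)$ bits. The total is at most
$$d\log q+dw+O(d+\log Q)\le d\log\frac nf+O(d+\log Q).$$
Finally, $d\log(n/f)\le L(n,d)+d\log\log N$ and $\log Q=O(\log N+\log\log n)$. All steps take time $\operatorname{poly}(N,\log n)$. ∎

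## 8 AI disclosure

The constructions, proofs and text were produced by an AI system. The proofs have not been machine-checked.
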